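\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ol}{\overline}
\newcommand{\noi}{\noindent}
\DeclareMathOperator{\aut}{aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ch}{ch}

\title{\bf A short proof of the content formulas for the\\
perfect matching association scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of Srinivasan's theorems on the eigenvalues of the
perfect matching association scheme. We obtain:
\begin{itemize}
\item The universal formulas for the eigenvalues of fixed orbitals, with all
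the stated information on their coefficients, by applying power sums of the
Young--Jucys--Murphy elements to a single matching and counting terms.
\item The computation of the eigenvalues from central characters, as a special
case of the same count.
\item The computation of a row of the eigenvalue table from a row of the
preceding table, without Gelfand--Tsetlin vectors.
\end{itemize}
\end{abstract}

\section{Introduction}

Let $\cM_{2n}$ be the set of perfect matchings of $\{1,\ldots,2n\}$. The
subject of this paper is the spectrum of
$\cB_{2n}=\End_{S_{2n}}(\C[\cM_{2n}])$, the Bose--Mesner algebra of the
perfect matching association scheme. Our starting point is the following
earlier work.

Diaconis and Holmes {\bf\cite{dh}} considered the orbital formed by the pairs
of matchings that differ in two edges, and expressed its eigenvalues through
the contents of Young diagrams.

Srinivasan {\bf\cite{sr}} showed that every fixed orbital has such a formula
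(Theorem \ref{main} below), and gave two algorithms for the eigenvalues
(Theorems \ref{columns} and \ref{rows}). He deduces the formulas from the
corresponding theorem for conjugacy classes, due to Corteel, Goupil, and
Schaeffer {\bf\cite{cgs}}. Our main purpose is to prove them directly.

We now fix notation, state the theorems, and compare the proofs.

Partitions are identified with their Young diagrams. We write $\ell(\lambda)$
for the number of parts of $\lambda$, $2\lambda$ for the result of doubling
every part, and $(0)$ for the empty partition. For $A,B\in\cM_{2n}$, the
multigraph $A\cup B$ is a disjoint union of even cycles, a common edge being a
cycle of length 2. Let $d(A,B)$ be the partition of $2n$ formed by their
lengths. This is a complete invariant of the $S_{2n}$-orbit of $(A,B)$. Hence
the operators
$$N_{2\mu}(A)=\sum_{B\,:\,d(A,B)=2\mu}B,\qquad \mu\vdash n,$$
form a basis of $\cB_{2n}$, the \emph{orbital basis}. Let $V^\lambda$ be the
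irreducible $S_{|\lambda|}$-module indexed by $\lambda$. We have the classical
decomposition (see {\bf\cite[VII.2]{m}})
\begin{equation}\label{dec}
\C[\cM_{2n}]=\bigoplus_{\lambda\vdash n}V^{2\lambda}.
\end{equation}
So $N_{2\mu}$ acts on $V^{2\lambda}$ by a scalar
$\hat\theta^{2\lambda}_{2\mu}$. The \emph{eigenvalue table}
$\hat\Theta(2n)=(\hat\theta^{2\lambda}_{2\mu})$, with rows $\lambda\vdash n$
and columns $\mu\vdash n$, is nonsingular because the $N_{2\mu}$ are linearly
independent. We allow $n=0$, when the only matching is the empty one.

Let $\cP(2)$ be the set of partitions having no part 1, including $(0)$, and
let $\cP(2,n)$ consist of those of size at most $n$. For $\mu\in\cP(2)$, with
$m_i$ parts equal to $i$, put
$$\ol\mu=(\mu_1-1,\ldots,\mu_{\ell(\mu)}-1),\qquad
\aut(\mu)=\prod_{i\geq2}m_i!,\qquad \kappa_\mu=2^{\ell(\mu)}\aut(\mu).$$
Every partition is $\ol\mu$ for exactly one $\mu\in\cP(2)$. The \emph{fixed
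orbital} $M_{2\mu}(2n)$ is $N_{2(\mu,1^{n-|\mu|})}$ if $|\mu|\leq n$, and is
$0$ otherwise. For $\lambda\vdash n$, its eigenvalue on $V^{2\lambda}$ is
denoted $\theta^{2\lambda}_{2\mu}$.

Let $\Lambda[t]=\Q[t,p_1,p_2,\ldots]$ be the algebra of symmetric functions
over $\Q[t]$, where $p_j=\sum_i x_i^j$. The products
$p_\nu=p_{\nu_1}p_{\nu_2}\cdots$ are a $\Q[t]$-basis. The box in row $i$ and
column $j$ of a diagram has \emph{content} $j-i$. For $f\in\Lambda[t]$, the
\emph{content evaluation} $f(c(\lambda))$ substitutes $|\lambda|$ for $t$, the
contents of $\lambda$ for $x_1,\ldots,x_{|\lambda|}$, and $0$ for the other
variables. Finally, partitions are partially ordered by declaring
$\nu\leq\rho$ if either $|\nu|<|\rho|$, or $\nu$ arises from $\rho$ by
dividing its parts into groups and adding up each group.

The main theorem is Theorem 1.2 of {\bf\cite{sr}}, which we state in its
refined form, Theorem 4.2 there.

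\begin{theorem}\label{main}
There are symmetric functions $E_\mu\in\Lambda[t]$, $\mu\in\cP(2)$, computable
by an explicit recursion, with the following properties.

\noi (i) They form a $\Q[t]$-basis of $\Lambda[t]$.

\noi (ii) $\theta^{2\lambda}_{2\mu}=E_\mu(c(2\lambda))$ for every
$\mu\in\cP(2)$ and every Young diagram $\lambda$.

\noi (iii) $E_\mu=\sum_{\nu\leq\ol\mu}b^\nu_\mu(t)\,p_\nu$ with
$b^\nu_\mu\in\Q[t]$, where

(a) $\deg b^\nu_\mu\leq|\ol\mu|-|\nu|+\ell(\ol\mu)-\ell(\nu)$;

(b) $b^{\ol\mu}_\mu=1/\kappa_\mu$, and $b^\nu_\mu$ is constant whenever
$|\nu|=|\ol\mu|$.
\end{theorem}

Apart from (\ref{dec}), which is needed to state the theorem, the proof uses
one textbook fact, due to Jucys {\bf\cite{j}} and Murphy {\bf\cite{mur}} (see
also {\bf\cite{cst}}). Let $X_a=\sum_{b<a}(a\;b)$ be the
\emph{Young--Jucys--Murphy elements}.
\begin{quote}
{\bf (YJM)} The $X_a$ commute. If $f$ is a symmetric polynomial in $N$
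variables, then $f(X_1,\ldots,X_N)$ is central in $\C[S_N]$ and acts on
$V^\lambda$, $\lambda\vdash N$, by the scalar $f(c(\lambda))$.
\end{quote}
In Section 2 we multiply out $p_{\ol\mu}(X_1,\ldots,X_{2n})$ and apply it to
one matching. This shows that it acts as $\kappa_\mu M_{2\mu}(2n)$ plus a
combination of smaller fixed orbitals, with coefficients polynomial in $n$. In
Section 3 we solve this triangular system, which completes the proof.

The proof in {\bf\cite{sr}} has two stages. The passage from power sums to
class sums, with bounds on the coefficients, is quoted from
{\bf\cite{cgs,cst}}. The passage from class sums to orbitals uses class--coset
intersection numbers, inclusion--exclusion, and a separate treatment of three
ranges of $n$. Our proof involves no class sums, and one identity serves for
all $n$.

There are also routes through zonal polynomials, whose power sum coefficients
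are the $\hat\theta^{2\lambda}_{2\mu}$ {\bf\cite[VII.2]{m}}. The existence of
universal formulas can be extracted from the theory of shifted Jack polynomials
(see Lassalle {\bf\cite{la1}}), or from the work of Matsumoto {\bf\cite{ma}}
and Aker and Can {\bf\cite{ac}} on $X_1,X_3,\ldots,X_{2n-1}$. Symmetric
polynomials in these odd elements are not central in general, so one must first
show that they define elements of $\cB_{2n}$ and then find their eigenvalues.
When all $2n$ elements are used, both points are immediate from (YJM).

The closest precedent for our argument is F\'eray {\bf\cite[\S2.4]{f}}. He
multiplies out the same power sums in the algebra of partial permutations, and
sorts the terms by the number of letters used to obtain triangularity with
respect to conjugacy classes. We sort them by the number of edges of a fixed
matching that they meet. Three details are adapted from the treatment of class
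sums in {\bf\cite[\S3]{sr}}: the factor $2^{\ell(\mu)}$, the connectivity
estimate in Lemma \ref{fill}(iii), and the division by the size of an orbit in
Lemma \ref{key}.

The two algorithmic theorems of {\bf\cite{sr}} (Theorems 1.1 and 1.3 there) are
not needed for Theorem \ref{main}, but they too have short proofs. In Section 4
we restrict the count of Section 2 to terms with distinct letters and obtain
the first.

\begin{theorem}\label{columns}
The table $\hat\Theta(2n)$ can be computed from the central characters of
$S_2,S_4,\ldots,S_{2n}$ and the tables
$\hat\Theta(2),\ldots,\hat\Theta(2n-2)$, by solving nonsingular linear systems
that have these tables as coefficient matrices and central characters as right
hand sides.
\end{theorem}

In Section 5 we prove the second. In {\bf\cite{sr}} the added box lies in the
last row of $\lambda'$, and the computation is indexed by partitions with a
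marked part. Here any box is allowed and no marking is needed.

\begin{theorem}\label{rows}
Let $\lambda'$ be obtained by adding a box to $\lambda\vdash n$. Row $\lambda'$
of $\hat\Theta(2n+2)$ can be computed from row $\lambda$ of $\hat\Theta(2n)$
by an algorithm that handles only vectors indexed by the partitions of $n+1$.
\end{theorem}

\section{Power sums acting on $\C[\cM_{2n}]$}

Fix the matching $J=\{[1,2],[3,4],\ldots,[2n-1,2n]\}$. We call its edges
\emph{blocks} and write $a'$ for the partner of $a$ in $J$. A matching $A$ has
\emph{type} $\tau\in\cP(2)$ if $d(J,A)=2(\tau,1^{n-|\tau|})$. Thus
$M_{2\tau}(2n)J$ is the sum of the matchings of type $\tau$. Such a matching
contains all but $|\tau|$ of the blocks, so there are
$\gamma_\tau\binom{n}{|\tau|}$ of them, where $\gamma_\tau>0$ is their number
for $n=|\tau|$.

For the rest of this section fix $\mu\in\cP(2)$ with $|\mu|=k>0$. A
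\emph{filling} $w$ puts an element of $\{1,\ldots,2n\}$ in each of the $k$
boxes of $\mu$, so that the first entry of every row is strictly larger than
the other entries of that row. Repetitions are otherwise allowed. To a row
$(a_1,\ldots,a_m)$ we attach the product
$$(a_1\;a_m)\cdots(a_1\;a_3)(a_1\;a_2).$$
Permutations are composed from right to left, so this is the cycle
$(a_1\;a_2\cdots a_m)$ when the $a_i$ are distinct. Let $\pi_w$ be the product
of these permutations over the rows of $w$, in order. Summing over all possible
rows of length $m$ gives $\sum_aX_a^{m-1}$, and therefore
\begin{equation}\label{expand}
p_{\ol\mu}(X_1,\ldots,X_{2n})=\sum_w\pi_w .
\end{equation}
The \emph{rank} of $w$ is the number of blocks containing an entry of $w$. The
\emph{type} of $w$ is the type of $\pi_wJ$.

Part (iii) of the next lemma is used only for part (iii) of Theorem \ref{main}.

\begin{lemma}\label{fill}
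Let $w$ be a filling of rank $r$ and type $\tau$.

\noi (i) $|\tau|\leq r\leq k$.

\noi (ii) If $r=k$ then $\tau=\mu$. Moreover, each matching of type $\mu$
arises from exactly $\kappa_\mu$ fillings of rank $k$.

\noi (iii) $\ol\tau\leq\ol\mu$. If $|\ol\tau|=|\ol\mu|$ then $r=|\tau|$.
\end{lemma}

\begin{proof}
(i) There are $k$ entries, and a block containing none of them is an edge of
$\pi_wJ$.

\noi (ii) The entries lie in distinct blocks. So a row $(a_1,\ldots,a_m)$
replaces the edges $[a_i,a_i']$ by $[a_{i+1},a_i']$, with indices modulo $m$,
and creates the cycle $a_1,a_1',a_2,a_2',\ldots,a_m,a_m'$ in $J\cup\pi_wJ$.
Hence $\tau=\mu$.

To obtain a given $A$ of type $\mu$ in this way, we assign the cycles of
$J\cup A$ of length at least 4 to rows of the appropriate lengths, in
$\aut(\mu)$ ways. On each cycle we then choose one of its two sets of alternate
vertices as the entries of the row, in $2^{\ell(\mu)}$ ways altogether. The
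order within a row is forced: $a_1$ is the largest chosen vertex, and $a_{i+1}$
is the partner of $a_i'$ in $A$.

\noi (iii) Form a multigraph $G$ on the $r$ blocks met by $w$. Each of the
$|\ol\mu|$ factors $(a\;b)$ of $\pi_w$ gives an edge, possibly a loop, between
the blocks of $a$ and $b$. The union of the blocks in a component of $G$ is
stable under $\pi_w$, so it is a union of cycles of $J\cup\pi_wJ$. The $r$
blocks carry $r-|\tau|+\ell(\tau)=r-|\ol\tau|$ such cycles. Thus
$$r-|\ol\tau|\;\geq\;\text{number of components of }G\;\geq\;r-|\ol\mu|,$$
and $|\ol\tau|\leq|\ol\mu|$.

If equality holds, then $G$ is a forest and each of its trees carries one
cycle. Since $G$ has no isolated vertex, we get $r=|\tau|$, and the parts of
$\ol\tau$ are the numbers of edges of the trees. The $\mu_i-1$ edges coming
from row $i$ share a vertex and so lie in one tree. Hence $\ol\tau$ arises by
adding up groups of parts of $\ol\mu$.
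\end{proof}

Let $f(r,\tau)$ be the number of fillings of rank $r$ and type $\tau$ with
entries in $\{1,\ldots,2r\}$. For $\tau\in\cP(2)$ with $|\tau|=j<k$ define
\begin{equation}\label{defq}
q^\tau_\mu(t)=\sum_{r=j}^{k-1}\frac{f(r,\tau)}{\gamma_\tau\binom rj}
\binom{t/2-j}{r-j}\in\Q[t].
\end{equation}
This polynomial has degree less than $k-j$.

\begin{lemma}\label{key}
For every $n\geq0$ we have, as operators on $\C[\cM_{2n}]$,
$$p_{\ol\mu}(X_1,\ldots,X_{2n})=\kappa_\mu M_{2\mu}(2n)+
\sum_{\tau\in\cP(2,k-1)}q^\tau_\mu(2n)\,M_{2\tau}(2n).$$
\end{lemma}

\begin{proof}
The left side is central, so it acts as an element
$\sum_{\tau\in\cP(2,n)}z_\tau M_{2\tau}(2n)$ of $\cB_{2n}$. Apply it to $J$. By
(\ref{expand}), each matching of type $\tau$ arises from exactly $z_\tau$
fillings. Let $j=|\tau|\leq n$.

If $j\geq k$, then Lemma \ref{fill}(i),(ii) give $z_\tau=\kappa_\mu$ for
$\tau=\mu$ and $z_\tau=0$ otherwise.

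If $j<k$, then the fillings of type $\tau$ have rank $r$ with $j\leq r<k$.
Those meeting exactly a prescribed set of $r$ blocks number $f(r,\tau)$,
because renumbering the $2r$ vertices of these blocks in increasing order
preserves blocks, inequalities, and types. Counting all fillings of type $\tau$
in two ways, we get
$$z_\tau\,\gamma_\tau\binom nj=\sum_{r=j}^{k-1}f(r,\tau)\binom nr .$$
Now $\binom nr\binom rj=\binom nj\binom{n-j}{r-j}$, both sides being zero for
$r>n$. Hence $z_\tau=q^\tau_\mu(2n)$.

Any remaining terms in the statement vanish, since $M_{2\tau}(2n)=0$ for
$|\tau|>n$.
\end{proof}

\section{Eigenvalues as content evaluations}

\begin{proof}[Proof of Theorem \ref{main}]
Put $E_{(0)}=1$ and, for $|\mu|>0$, define
\begin{equation}\label{defE}
E_\mu=\frac1{\kappa_\mu}\Big(p_{\ol\mu}-
\sum_{\tau\in\cP(2,|\mu|-1)}q^\tau_\mu(t)\,E_\tau\Big).
\end{equation}
The $q^\tau_\mu$ are given by the finite counts in (\ref{defq}), so this is an
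algorithm. We prove (ii) and (iii) by induction on $|\mu|$, the case $\mu=(0)$
being trivial.

\noi (i) For each $k$, the families $E_\mu$ and $p_{\ol\mu}$, $\mu\in\cP(2,k)$,
are related by a triangular matrix over $\Q[t]$ with nonzero rational diagonal
entries. The $p_{\ol\mu}$, $\mu\in\cP(2)$, form a basis, so the $E_\mu$ do too.

\noi (ii) Let $\lambda\vdash n$. Take eigenvalues on $V^{2\lambda}$ in Lemma
\ref{key}. By (YJM),
$$p_{\ol\mu}(c(2\lambda))=\kappa_\mu\theta^{2\lambda}_{2\mu}+
\sum_{\tau\in\cP(2,|\mu|-1)}q^\tau_\mu(2n)\,\theta^{2\lambda}_{2\tau}.$$
By induction $\theta^{2\lambda}_{2\tau}=E_\tau(c(2\lambda))$, and comparison
with (\ref{defE}) gives the claim.

\noi (iii) Give $t$ weight 1 and $p_j$ weight $j+1$, so that $p_\nu$ has weight
$|\nu|+\ell(\nu)$ and $p_{\ol\mu}$ has weight $|\mu|$. Assume inductively that
each $E_\tau$ in (\ref{defE}) has weight at most $|\tau|$. As
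$\deg q^\tau_\mu<|\mu|-|\tau|$, the sum in (\ref{defE}) has weight less than
$|\mu|$. So $E_\mu$ has weight $|\mu|=|\ol\mu|+\ell(\ol\mu)$, which is (a), and
$b^{\ol\mu}_\mu=1/\kappa_\mu$.

Suppose $p_\nu$ occurs in a term $q^\tau_\mu E_\tau$. Then $f(r,\tau)\neq0$ for
some $r$, so $\nu\leq\ol\tau\leq\ol\mu$ by induction and Lemma \ref{fill}(iii).
If $|\nu|=|\ol\mu|$, all three sizes agree. In that case $b^\nu_\tau$ is
constant by induction, and $q^\tau_\mu$ is constant because, by Lemma
\ref{fill}(iii), only $r=|\tau|$ contributes to (\ref{defq}). Hence
$b^\nu_\mu$ is constant.
\end{proof}

\begin{example}
For $\mu=(2)$, the only filling with entries in $\{1,2\}$ is the row $(2,1)$,
of type $(0)$. So $q^{(0)}_{(2)}=t/2$, and we get the formula of Diaconis and
Holmes,
\begin{equation}\label{E2}
E_{(2)}=\frac{p_1}2-\frac t4 .
\end{equation}
For $\mu=(3)$, a filling $(a,b,c)$ of rank at most 2 has type $(0)$ if $b=c$
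and type $(2)$ otherwise. We find $f(1,(0))=1$, $f(2,(0))=4$, $f(2,(2))=8$, and
$\gamma_{(2)}=2$. Therefore
$$E_{(3)}=\frac12\Big(p_2-4E_{(2)}-\frac{t(t-1)}2\Big)
=\frac{p_2}2-p_1+\frac{3t-t^2}4,$$
in agreement with the table in {\bf\cite{sr}}.
\end{example}

\section{Eigenvalues and central characters}

Let $\mu\in\cP(2)$ with $|\mu|=k>0$. Write $c_\mu(2s)$ for the sum of the
permutations in $S_{2s}$ whose nontrivial cycles have lengths
$\mu_1,\mu_2,\ldots$; it is zero if $2s<k$. For $\lambda\vdash s$, the scalar
$\phi^{2\lambda}_\mu$ by which it acts on $V^{2\lambda}$ is a \emph{central
character}.

\begin{proof}[Proof of Theorem \ref{columns}]
Keep only the fillings of $\mu$ with distinct entries, taken from
$\{1,\ldots,2s\}$. The rows of such a filling are the nontrivial cycles of
$\pi_w$, each written with its largest element first. So these $\pi_w$ add up
to the central element $\aut(\mu)\,c_\mu(2s)$. Every filling of rank $k$ has
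distinct entries, and distinctness is preserved by renumbering. The proof of
Lemma \ref{key} therefore applies unchanged. After dividing by $\aut(\mu)$ and
taking eigenvalues, it gives polynomials $g^\tau_\mu$ of degree less than
$k-|\tau|$ such that
\begin{equation}\label{class}
\phi^{2\lambda}_\mu=2^{\ell(\mu)}\theta^{2\lambda}_{2\mu}+
\sum_{\tau\in\cP(2,k-1)}g^\tau_\mu(s)\,\theta^{2\lambda}_{2\tau}
\qquad(s\geq0,\ \lambda\vdash s).
\end{equation}

The columns of $\hat\Theta(2n)$ correspond to the $\mu\in\cP(2,n)$, and we
compute them in order of increasing $k=|\mu|$. The column of $\mu=(0)$ consists
of ones. Let $0<k\leq n$. For $s<k$ the first term on the right of
(\ref{class}) vanishes, as do the terms with $|\tau|>s$. What remains is the
nonsingular system
$$\hat\Theta(2s)\,\big(g^\tau_\mu(s)\big)_{\tau\in\cP(2,s)}
=\big(\phi^{2\lambda}_\mu\big)_{\lambda\vdash s}.$$
For $s=0$ it says $g^{(0)}_\mu(0)=0$. Solve it for $s=1,\ldots,k-1$; the tables
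needed are given, as $k\leq n$. We then know $g^\tau_\mu$ at the $k-|\tau|$
points $|\tau|,\ldots,k-1$, and Lagrange's interpolation formula gives
$g^\tau_\mu(n)$. Now (\ref{class}) with $s=n$ expresses the column of $\mu$
through central characters of $S_{2n}$ and earlier columns.
\end{proof}

\section{Eigenvectors: an algorithm for the rows of $\hat\Theta(2n)$}

In this section we also use the branching rule {\bf\cite{cst}}. It says that
restricting $V^\lambda$ to the next smaller symmetric group, or inducing it to
the next larger one, gives the direct sum of the $V^\sigma$ with $\sigma$
obtained from $\lambda$ by removing, respectively adding, one box. Let
$\lambda^+$ be the set of diagrams obtained by adding a box to $\lambda$.

We record row $\lambda$ of $\hat\Theta(2n)$ as a polynomial in variables
$y_1,y_2,\ldots$:
$$Z_\lambda=\sum_{\mu\vdash n}\hat\theta^{2\lambda}_{2\mu}\,y_\mu,
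\qquad y_\mu=y_{\mu_1}y_{\mu_2}\cdots .$$
The coefficient of $y_1^n$ is 1. With $\partial_i=\partial/\partial y_i$, put
$$D=\sum_{i,j\geq1}\Big(ij\,y_{i+j}\partial_i\partial_j+
\frac{i+j}2\,y_iy_j\partial_{i+j}\Big)+\sum_{i\geq1}\binom i2y_i\partial_i,
\qquad e(\lambda)=\sum_{(i,j)\in\lambda}(2j-i-1).$$
The $Z_\lambda$ are the zonal polynomials. The next lemma consists of two known
properties of these, the Laplace--Beltrami equation and a weak form of the
Pieri rule (see {\bf\cite{m,st}}); Lassalle {\bf\cite{la2}} uses the same pair
to derive recurrences. We prove both directly.

\begin{lemma}\label{zonal}
Let $\lambda\vdash n$.

\noi (i) $DZ_\lambda=e(\lambda)Z_\lambda$.

\noi (ii) $y_1Z_\lambda=\sum_{\rho\in\lambda^+}\alpha_\rho Z_\rho$, where every
$\alpha_\rho$ is positive.
\end{lemma}

\begin{proof}
(i) Define a linear map $\ch$ on $\C[\cM_{2n}]$ by $\ch(A)=y_\mu$, where
$d(J,A)=2\mu$. Since $S_{2n}$ is transitive on $\cM_{2n}$, there is
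$v\in V^{2\lambda}$ in which $J$ has coefficient 1. Comparing coefficients of
$J$ in $N_{2\mu}v=\hat\theta^{2\lambda}_{2\mu}v$ gives $\ch(v)=Z_\lambda$.

The operator $T=M_{2(2)}(2n)$ sums over all ways to choose two edges of $A$ and
to pair their endpoints in one of the two other ways. If the edges lie on
different cycles of $J\cup A$, of lengths $2i$ and $2j$, both new pairings join
these cycles. This gives $2ij$ matchings for each pair of cycles. If the edges
lie on one cycle, of length $2m$, one new pairing keeps it a single cycle. This
gives $\binom m2$ matchings. The other pairing cuts it into cycles of lengths
$2i$ and $2(m-i)$, where the second edge is the $i$th edge of $A$ after the
first in a fixed orientation. There are $m$ ordered pairs of edges for each
$i=1,\ldots,m-1$, and each unordered pair is counted twice.

These are the three terms of $D$, so $\ch\circ\,T=D\circ\ch$. Finally,
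(\ref{E2}) gives $Tv=e(\lambda)v$. Apply $\ch$ to this equation.

\noi (ii) Take the matchings to be orthonormal, so that (\ref{dec}) is an
orthogonal sum. Let $\iota:\C[\cM_{2n}]\to\C[\cM_{2n+2}]$ add the edge
$[2n+1,2n+2]$. Choose a unit vector $u\in V^{2\lambda}$ and write
$\iota u=\sum_{\rho\vdash n+1}u_\rho$ with $u_\rho\in V^{2\rho}$. For
$\nu\vdash n+1$,
$$\langle N_{2\nu}\,\iota u,\iota u\rangle=
\sum_\rho\|u_\rho\|^2\,\hat\theta^{2\rho}_{2\nu}.$$
The partition $d(\iota A,\iota B)$ is $d(A,B)$ with an extra part 2. So the
left side is $\hat\theta^{2\lambda}_{2\mu}$ if $\nu=(\mu,1)$, and is $0$ if
$\nu$ has no part 1. Hence $y_1Z_\lambda=\sum_\rho\|u_\rho\|^2Z_\rho$.

It remains to show that $u_\rho\neq0$ exactly when $\rho\in\lambda^+$. The map
$u\mapsto u_\rho$ is $S_{2n}$-linear on the irreducible module $V^{2\lambda}$,
so it is zero or injective. By the branching rule it is zero unless
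$2\lambda\subset2\rho$, that is, unless $\rho\in\lambda^+$.

Let $\rho\in\lambda^+$, and let $\sigma$ be the diagram with $2n+1$ boxes
between $2\lambda$ and $2\rho$. The translates of $\iota V^{2\lambda}$ by
representatives of $S_{2n+1}/S_{2n}$ have disjoint supports, distinguished by
the partner of $2n+2$. Their sum is therefore the $S_{2n+1}$-module induced
from $V^{2\lambda}$, and it contains a copy of $V^\sigma$. This copy lies in
$V^{2\rho}$, since $2\rho$ is the only diagram in $\sigma^+$ with all rows
even. The projection onto $V^{2\rho}$ commutes with translation, so it cannot
vanish on $\iota V^{2\lambda}$.
\end{proof}

\noi {\bf Algorithm.}

{\bf Input:} the polynomial $Z_\lambda$, where $\lambda\vdash n$, and a diagram
$\lambda'\in\lambda^+$.

{\bf Output:} the polynomial $Z_{\lambda'}$.

{\bf Method:}

1. Set $F=y_1Z_\lambda$.

2. For each $\rho\in\lambda^+$ other than $\lambda'$, replace $F$ by
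$DF-e(\rho)F$.

3. Divide $F$ by its coefficient of $y_1^{n+1}$ and return the result.

\begin{proof}[Proof of Theorem \ref{rows}]
The numbers $e(\rho)$, $\rho\in\lambda^+$, are distinct, because $2j-i-1$
strictly decreases as we go down the boxes $(i,j)$ that can be added to
$\lambda$. By Lemma \ref{zonal}, Step 2 ends with
$$F=\alpha_{\lambda'}\prod_{\rho\in\lambda^+\setminus\{\lambda'\}}
\big(e(\lambda')-e(\rho)\big)\,Z_{\lambda'}.$$
This is a nonzero multiple of $Z_{\lambda'}$, so Step 3 returns
$Z_{\lambda'}$. Throughout, $F$ is a linear combination of the $y_\nu$,
$\nu\vdash n+1$.
\end{proof}

\begin{example}
Let $\lambda=(2)$ and $\lambda'=(2,1)$. We have $Z_{(2)}=y_1^2+2y_2$, and the
other diagram in $\lambda^+$ is $(3)$, with $e((3))=6$. Step 2 gives
$$(D-6)(y_1^3+2y_1y_2)=-4\,(y_1^3+y_1y_2-2y_3).$$
So $N_{(2,2,2)}$, $N_{(4,2)}$, and $N_{(6)}$ act on $V^{(4,2)}$ by $1$, $1$,
and $-2$.
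\end{example}

\end{document}
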